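\documentclass[aps,prd,amsmath,amssymb,nofootinbib,a4paper,11pt]{revtex4-1}
\usepackage{hyperref}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\afree}{a_\mathrm{free}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ah}{\hat\alpha}
\newcommand{\ord}{\mathcal{O}}
\DeclareMathOperator{\tr}{Tr}

\begin{document}
\title{The $a$ anomaly of Gauge--Yukawa fixed points to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that flat--space $\beta$ functions determine the $a$ anomaly of a weakly coupled gauge--Yukawa fixed point to all orders in perturbation theory, through a closed formula that does not contain the metric on the space of couplings. We then obtain $a$ explicitly at next--to--next--to--leading order for any semisimple gauge group, with charged or neutral scalars. As an application we compute the $\epsilon^4$ term at the Litim--Sannino fixed point.
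\end{abstract}

\maketitle

\section{Introduction}

Cardy proposed that the coefficient $a$ of the Euler density in the trace anomaly decreases along four--dimensional renormalization group flows~\cite{Cardy}. Jack and Osborn established this in perturbation theory~\cite{JO}, and Komargodski and Schwimmer gave a non--perturbative argument~\cite{KS}. The perturbative proof relates the gradient of a function $\tilde a$ to the $\beta$ functions through a tensor on the space of couplings. Recent work shows that this tensor can be made symmetric to all orders, under additional assumptions when gauge fields are present~\cite{BPS,Reehorst}.

Less is known about the value of $a$. With supersymmetry it follows from the $R$ charges~\cite{AFGJ,IW}. Without supersymmetry it has been obtained from separate calculations of the metric or of correlators of the energy--momentum tensor. Antipin, Gillioz, M\o lgaard and Sannino~\cite{AGMS} used the two--loop metric to find $a$ at next--to--leading order (NLO) for gauge--Yukawa theories with singlet scalars, and noticed that the unknown three--loop coefficients drop out at that order. More general theories were treated at the same loop order in~\cite{DPS}. For QCD--like theories without scalars, Prochazka and Zwicky reached next--to--next--to--leading order (NNLO) using the gluonic two--point function~\cite{PZ}. The consistency conditions~\cite{JP,PT} and the $\beta$ functions~\cite{general} of general theories are now available at four loops in the gauge coupling, but to our knowledge $a$ has not been evaluated beyond NLO in nonsupersymmetric gauge--Yukawa theories.

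This work has two results. The first, Eq.~\eqref{master}, expresses $a$ to all orders as the average of an effective charge along a line of fixed points, and involves only ordinary $\beta$ functions. The second, Eqs.~\eqref{nnlo} and \eqref{B}, is the explicit NNLO formula for arbitrary matter content. We borrow the continuation in the number of flavours from partial quenching~\cite{DS}, and the comparison of mixed derivatives of $\tilde a$ from~\cite{JO,AGMS,JP,PT}. The effective charge plays a role similar to that of Kutasov's Lagrange multiplier in supersymmetric theories~\cite{Kutasov}.

Both results are derived in Section~\ref{general}. Section~\ref{example} applies them to the model of~\cite{AGMS,LS}, and Section~\ref{conclusions} concludes. The diagrammatic input and several checks are collected in Appendix~\ref{appendix}.

\section{The $a$ anomaly to all orders}
\label{general}

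We normalize $a$ as in~\cite{AGMS}, so that $n_s$ real scalars, $n_f$ Weyl fermions and $n_v$ vectors give $\afree=(n_s+\frac{11}{2}n_f+62n_v)/[90(8\pi)^2]$. Consider a massless, anomaly free, CP conserving theory with semisimple gauge group $\prod_iG_i$ and matter interactions
\begin{equation}
\mathcal L\supset-\tfrac12\left(y^a_{jk}\psi_j\psi_k\phi_a+\text{h.c.}\right)-\tfrac1{4!}\lambda_{abcd}\phi_a\phi_b\phi_c\phi_d\ .
\end{equation}
We set $\alpha_i=g_i^2/(4\pi)^2$, absorb the factors of $4\pi$ into $y$ and $\lambda$, and denote the couplings collectively by $g^I=(\alpha_i,y,\lambda)$. We also write
\begin{equation}
\beta_{\alpha_i}=\frac{\dd\alpha_i}{\dd\ln\mu}=\alpha_i^2f_i\ ,\qquad f_i=-2b_{0i}+\ldots\ ,\qquad d_i=\dim G_i\ ,\qquad \chi_i=\frac{d_i}{128\pi^2}\ .
\end{equation}
All statements concern formal perturbative series. We use three standard properties of $\Phi\equiv128\pi^2\tilde a$~\cite{JO,PT}.
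\begin{itemize}
\item[(a)] It satisfies the Weyl consistency conditions
\begin{equation}
\partial_I\Phi=M_{IJ}\beta^J\ ,\label{wcc}
\end{equation}
and $\tilde a=a$ at fixed points. The $\beta$ functions include the flavour rotation term of~\cite{JO,FGS}. We do not assume that $M$ is symmetric.
\item[(b)] At each loop order, $\Phi$, $M$ and $\beta$ are finite sums over connected graphs of contractions of generators and couplings. The numerical coefficients do not depend on the field content.
\item[(c)] One has $M_{\alpha_i\alpha_i}=d_i\alpha_i^{-2}[1+\ord(\alpha_i)]$, also for abelian factors. All other components of $M$, and $\Phi$ itself, are power series.
\end{itemize}
Property (c) holds because a variation of $\alpha_i$ is an insertion of $\dd\alpha_i/\alpha_i$ on a gauge line, and every vacuum graph with such a line, other than the one--loop graph, carries a factor $\alpha_i$.

\subsection{Gauge--Yukawa theories with spectators}

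For each factor choose a representation $R_i$ of $G_i$, neutral under the other factors, with index $T(R_i)\neq0$. Add $K$ pairs of Dirac fermions in $R_i$. The members of the $k$th pair have charges $\pm1$ under a $U(1)$ of their own, with coupling $u_{ik}=e_{ik}^2/(4\pi)^2$. Add also $L$ Dirac fermions in $R_i$ without abelian charge.

The enlarged theory is anomaly free and needs no further couplings. Chiral symmetry keeps the spectators out of the Yukawa interactions. Kinetic mixing is forbidden by the symmetry that exchanges the members of a pair and reverses the sign of their photon. Hence (a)--(c) apply.

We work modulo all the squares $u_{ik}^2$. Each photon then occurs at most once in a graph. Both of its ends lie on the same fermion loop, since the charges of a pair sum to zero. A spectator loop is therefore either bare, with multiplicity $2K+L$, or dressed by exactly one photon.

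By (b), Eq.~\eqref{wcc} is polynomial in $L$ at each loop order. It holds for all $L\ge0$, and so also at $L=-2K$, where the bare loops cancel. A graph with $j$ dressed loops of type $i$ has the weight
\begin{equation}
\sum_{k_1,\ldots,k_j\ \text{distinct}}(2u_{ik_1})\cdots(2u_{ik_j})\equiv\Big(2\sum_ku_{ik}\Big)^j\pmod{u_{ik}^2}\ .
\end{equation}
Thus $\Phi$, $M_{IJ}$ and $\beta^I$ depend on the spectators only through
\begin{equation}
s_i=16\,T(R_i)\sum_ku_{ik}\ ,
\end{equation}
and they are power series in $s_i$ with coefficients independent of $K$. At $s=0$ they reduce to those of the original theory.

Two features of this deformation will be needed. First, the graphs that contribute to $f_i$ at $g^I=0$ have no internal line of the original gauge group attached to a spectator loop. The only new contribution is then the two--loop one from a single dressed loop, so that
\begin{equation}
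f_i(g=0,s)=-2b_{0i}+s_i\qquad\text{exactly}\ .\label{shift}
\end{equation}
Second, the $\beta$ function of one photon defines an effective charge~\cite{Grunberg} $\ah_i=\alpha_i+\ldots$ through
\begin{equation}
\left.\frac{\beta_{u_{i1}}}{u_{i1}^2}\right|_{u_{i1}=0}=\frac{16}{3}\dim R_i\,\big[1+3\,C_2(R_i)\,\ah_i(g,s)\big]\ .\label{charge}
\end{equation}
The same counting shows that $\ah_i(g,s)$ is independent of $K$.

\subsection{Integrating the consistency relations}

Apply \eqref{wcc} to the enlarged theory. In the components along $g^I$, the new terms $M_{Iu}\beta_u$ vanish modulo squares, because $\beta_u=\ord(u^2)$ and $M_{Iu}$ is regular by (c). In the component along $u_{i1}$, taken at $u_{i1}=0$, the only photon term that survives is the diagonal one. By (c) it equals \eqref{charge}.

We subtract from $\Phi$ the linear function of $s$ generated by the constant in \eqref{charge}, and use $\dim R_i\,C_2(R_i)=d_iT(R_i)$. This gives
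\begin{equation}
\dd\Phi=\sum_id_i\,\ah_i\,\dd s_i+\Omega_J\,\beta^J(g,s)\ ,\label{first}
\end{equation}
where the one--forms $\Omega_J$ contain all the unknown components of $M$. The powers $s_i^j$ with $j<K$ remain linearly independent modulo squares, even after setting $u_{i1}=0$. So \eqref{first} holds for their coefficients. Since $K$ is arbitrary, it is an identity of power series in $g$ and $s$.

At $g=0$ a connected vacuum graph has at most one dressed loop, and its contribution is the term we subtracted. Therefore
\begin{equation}
\Phi(0,s)=128\pi^2\afree\qquad\text{for all }s\ .\label{origin}
\end{equation}

A weakly coupled fixed point arises when $b_{0i}=\epsilon\,\bar b_i$, with $\epsilon$ a small parameter on which the other group factors depend regularly, as in the Veneziano limit. At leading order $\alpha_i$, $y^2$ and $\lambda$ are of order $\epsilon$ and solve the two--loop gauge and one--loop matter equations. Gauge factors with $\alpha_i=0$ are dropped. We assume that the solution is nondegenerate, meaning that the Jacobian of these equations is invertible on the space of couplings allowed by a chosen global symmetry.

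Now set
\begin{equation}
s_i=2(1-t)\,b_{0i}\ ,\qquad \alpha_i=\epsilon t\,\bar\alpha_i\ ,\qquad y=\sqrt{\epsilon t}\,\bar y\ ,\qquad\lambda=\epsilon t\,\bar\lambda\ ,\qquad 0\le t\le1\ .
\end{equation}
By \eqref{shift}, the part of $f_i$ independent of $g$ is $-2\epsilon t\,\bar b_i$. Divide $f_i$, $\beta_y$ and $\beta_\lambda$ by $\epsilon t$, $(\epsilon t)^{3/2}$ and $(\epsilon t)^2$ respectively. The leading equations become those of the undeformed theory, and do not depend on $t$. Every other term has at least the same degree in $g$ as the leading ones and a higher total degree in $(g,s)$. It is therefore $\ord(\epsilon)$ and regular at $t=0$.

The implicit function theorem then gives, to all orders in $\epsilon$, a line of zeros $g(t)$ of the deformed $\beta$ functions. It starts at the free theory, $g(0)=0$, and ends at the physical fixed point, $g(1)=g_*$. The last term of \eqref{first} vanishes along it. Integrating and using \eqref{origin}, we obtain
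\begin{equation}
\boxed{\ \afree-a_*=2\sum_i\chi_i\,b_{0i}\int_0^1\dd t\;\ah_i\big(g(t),s(t)\big)\ }\label{master}
\end{equation}
to all orders. The right--hand side involves only flat--space $\beta$ functions, and the term of order $\epsilon^{k}$ requires the gauge ones to $k$ loops. In particular, all solutions $(\Phi,M)$ of \eqref{wcc} that obey (b) and (c) give the same $a_*-\afree$. Thus whatever the consistency conditions leave undetermined in $M$ drops out at every order, which extends the observation of~\cite{AGMS}.

For a simple group the construction also covers mergers, where the fixed point is degenerate. Suppose only that the one--loop Jacobian of $(\beta_y,\beta_\lambda)$ with respect to $(y,\lambda)$ is invertible, and let
\begin{equation}
f_\eff(\alpha)=-2\left(b_0+b_1^\eff\alpha+b_2^\eff\alpha^2+b_3^\eff\alpha^3+\ldots\right)
\end{equation}
be the undeformed $f$ on the nullcline $\beta_y=\beta_\lambda=0$. Since $\partial_sf=1+\ord(\alpha)$, the deformed fixed point equations can be solved for $y$, $\lambda$ and $s$ in terms of $\alpha$, with $s=-f_\eff\,[1+\ord(\alpha)]$. At a physical fixed point either $s$ or $\ah$ vanishes. Integrating \eqref{first} by parts between any two of them on this nullcline gives
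\begin{equation}
a_2-a_1=-\chi\int_1^2s\,\dd\ah\ .\label{area}
\end{equation}
This holds to all orders on both branches of a perturbative merger. Its sign is that of $f_\eff$ between neighbouring fixed points $\alpha_1<\alpha_2$, as the $a$ theorem requires.

\subsection{$\tilde a$ at next--to--next--to--leading order}

We now work in the $\overline{\rm MS}$ scheme, focus on one gauge factor and drop its index. Let $C$ be its Casimir operator and $C_A$ the adjoint value. Define $\langle O\rangle_F=\tr(CO)/2d$ with the trace over Weyl fermions, and $\langle O\rangle_S$ likewise over real scalars. With $S_F=\langle1\rangle_F$ and $S_S=\langle1\rangle_S$ one has $b_0=(11C_A-4S_F-S_S)/3$. The two--loop gauge self--energy involves four further structures,
\begin{equation}
X_1=\Big\langle\sum_j\alpha_jC_j\Big\rangle_F,\quad X_2=\Big\langle\sum_j\alpha_jC_j\Big\rangle_S,\quad X_3=\big\langle\tfrac12y^{a\dagger}y^a\big\rangle_F,\quad X_4=\big\langle\mathrm{Re}\tr y^{a\dagger}y^b\big\rangle_S\ .
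\end{equation}
They enter the $\beta$ function as
\begin{equation}
f=-2b_0-\tfrac43C_A(17C_A-10S_F-S_S)\,\alpha+\sum_n\rho_nX_n+\ldots\ ,\qquad\rho_n=(8,8,-8,0)\ .
\end{equation}

In a vacuum graph for $M_{I\alpha}$, one insertion lies on a gauge line. The other lies either on the same line or inside its self--energy. Through three loops, therefore, $M_{I\alpha}\,\dd g^I=(d/\alpha^2)\,\omega$ with
\begin{equation}
\omega=\Big(1+A\alpha+U_0\alpha^2+\alpha\sum_nU_nX_n\Big)\dd\alpha+\alpha^2\sum_nV_n\,\dd X_n\ .\label{omega}
\end{equation}
Here $A=17C_A-\frac{20}3S_F-\frac73S_S$~\cite{JO}. The unknowns are the numbers $U_n$, $V_n$ and the quadratic form $U_0$ in $C_A,S_F,S_S$.

Assume again that the matter nullcline is nondegenerate. On it, $\dd\Phi=\sum_id_if_i\,\omega_i$. We integrate along the ray on which all $\alpha_i$ are scaled together. There $f_i=\ord(\epsilon)$, and $X_n/\alpha$ is constant at leading order, so that
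\begin{equation}
a_*-\afree=\sum_i\chi_i\left[\int_0^{\alpha_i^*}\dd\alpha_i\left(1+A_i\alpha_i+B_i\alpha_i^2\right)f_i+\ord(\epsilon^5)\right],\qquad B=U_0+\sum_n(U_n+V_n)\frac{X_n}{\alpha}\ .\label{nnlo}
\end{equation}
The coefficient $B$ is needed only at $b_0=0$.

To determine it, take a spectator gauge factor of dimension $d'$ and coupling $u$, abelian or not. We require that the only fields charged under both factors are fermions without Yukawa couplings. As before, define $s=8u\,\partial_uX_1$ and $d'\beta_u/u^2|_{u=0}=\text{const}+d\,\ah\,\partial_us$. We expand
\begin{equation}
\ah=\alpha+p_1\alpha^2+p_2\alpha^3+\alpha^2\sum_nq_nX_n'+\ldots\ ,\qquad\partial_sf=1+h_1\alpha+h_2\alpha^2+\ldots\ ,
\end{equation}
where $X_n'$ is the part of $X_n$ due to couplings other than $\alpha$ and $u$. The three--loop gauge $\beta$ function~\cite{PGJ} gives
\begin{equation}
p_1=\tfrac{133}{36}C_A-\tfrac{11}9S_F-\tfrac{23}{36}S_S-\tfrac12C_2(R)\ ,\qquad h_1=2C_A-C_2(R)\ .
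\end{equation}
These already test \eqref{area}. At NLO it takes the form \eqref{nnlo} with $A$ replaced by $2p_1-h_1=A-\frac{19}6b_0$. The spectator representation cancels, and the curved--space coefficient $A$ is recovered up to a term of higher order in $\epsilon$.

At the next order we compute three coefficients of $\Phi/d$ in two ways. The right--hand sides below come from the $\alpha$ component of \eqref{wcc}. The left--hand sides come from the component along the coupling in $X'_n$ for the first line, and along $u$ for the other two:
\begin{align}
\alpha^2S_FX_n'&:& 2\left(\sigma_n+\tfrac83V_n\right)&=\tfrac83U_n-\tfrac{20}3\rho_n\ ,\label{r1}\\
\alpha^2sX_n'&:& 2\left(q_n+\tfrac18V_1\rho_n\right)&=U_n+\tfrac18U_1\rho_n\ ,\label{r2}\\
\alpha^3s&:& 3\left(p_2-\tfrac14V_1b_1\right)&=h_2+Ah_1+B-\tfrac14U_1b_1\ .\label{r3}
\end{align}
In \eqref{r1}, $\sigma_n$ is the contribution of the leading metric times the $\beta$ function of the coupling in $X'_n$. In \eqref{r3}, we have set $b_0$ and all other couplings to zero, so that $f=-2b_1\alpha+\ldots$ at $u=0$.

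No other terms contribute at these orders. Two matter sectors that communicate only through the gauge field must be joined by at least two gauge lines in a one--particle irreducible graph. This excludes terms $\alpha S_FX_n'$ and $\alpha sX_n'$ in $f$. It also pushes the contributions of $M_{uy}$, $M_{u\lambda}$ and the $u$--dependent parts of $M_{\alpha y}\beta_y$ and $M_{\alpha\lambda}\beta_\lambda$ to higher order.

\begin{table}[t]
\caption{Input from Appendix~\ref{appendix} and the solution of Eqs.~\eqref{r1} and \eqref{r2}.}
\label{tab}
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc|cc}\hline\hline
n&\rho_n&\sigma_n&P_n&q_n&U_n&V_n\\\hline
1&8&-\frac{88}9&\frac{55}3-16\zeta_3&-\frac{46}3+16\zeta_3&-\frac{130}3+32\zeta_3&-28+16\zeta_3\\
2&8&-\frac{100}9&\frac{43}3-4\zeta_3&-\frac{34}3+4\zeta_3&-\frac{106}3+8\zeta_3&-\frac{47}2+4\zeta_3\\
3&-8&\frac{80}9&-11&8&\frac{86}3&21\\
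4&0&-\frac43&-\frac32&\frac32&3&2\\\hline\hline
\end{array}
\]
\end{table}

Equations \eqref{r1} and \eqref{r2} fix $U_n$ and $V_n$, as shown in Table~\ref{tab}. Equation \eqref{r3} then becomes
\begin{equation}
B=3p_2-h_2-Ah_1+\left(\tfrac{61}6-4\zeta_3\right)b_1\ .\label{r4}
\end{equation}
At $b_0=0$ we can eliminate $S_F$, which leaves three coefficients in $U_0$. They are obtained from \eqref{r4} in Appendix~\ref{appendix}. The result is
\begin{align}
B={}&-\left(\tfrac{191}3+132\zeta_3\right)C_A^2+\tfrac{103}{12}\,C_AS_S+\tfrac13\,S_S^2\nonumber\\
&+\frac1\alpha\left[\left(48\zeta_3-\tfrac{214}3\right)X_1+\left(12\zeta_3-\tfrac{353}6\right)X_2+\tfrac{149}3X_3+5X_4\right].\label{B}
\end{align}
Together with the known $\beta$ functions~\cite{general}, Eqs.~\eqref{nnlo} and \eqref{B} give $a_*$ at NNLO with no unknown constant. For singlet scalars, \eqref{B} supplies the coefficient $B$ left undetermined in~\cite{AGMS}.

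For a simple group, set $z=-b_0/b_1^\eff$ and $r_k=b_k^\eff/b_1^\eff$. The fixed point is at $\alpha_*=z-r_2z^2+\ldots$, and \eqref{nnlo} gives
\begin{equation}
\afree-a_*=-\chi\,\frac{b_0^2}{b_1^\eff}\left[1+\frac{A-2r_2}{3}\,z+\left(r_2^2-\frac{r_3+Ar_2}2+\frac B6\right)z^2+\ord(z^3)\right].\label{closed}
\end{equation}
The first two terms are the result of~\cite{AGMS}.

\section{An explicit example}
\label{example}

The model of~\cite{AGMS} is an $SU(N_c)$ theory with $N_f$ Dirac quarks, $\ell$ adjoint Weyl fermions and a complex $N_f\times N_f$ matrix of singlet mesons. We take the Veneziano limit with $x=N_f/N_c$ fixed, and use the rescaled gauge, Yukawa and single--trace quartic couplings $\alpha$, $\alpha_y$, $\alpha_u$ of~\cite{LRSS}. Then $\chi=N_c^2/128\pi^2$, $X_1=(x+2\ell)\alpha/4$ and $X_3=x^2\alpha_y/4$. On the interacting nullcline $\alpha_y=3\alpha/(x+1)$, so that
\begin{equation}
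B=-\frac{191}3-132\zeta_3+(x+2\ell)\left(12\zeta_3-\frac{107}6\right)+\frac{149x^2}{4(x+1)}\ ,\qquad x=\frac{11}2-\ell\ .
\end{equation}
The last term is absent without Yukawa interactions. From now on $\ell=0$ and $\epsilon=x-\frac{11}2$, which gives $A=-\frac43-\frac{10}3\epsilon$. The $\beta$ functions are taken from Eqs.~(14)--(16) of~\cite{LRSS}.

\subsection{Without Yukawa interactions: Banks--Zaks fixed point}

Here $\epsilon<0$, $B=-\frac{647}4-66\zeta_3$ and, to the required order,
\begin{equation}
f=\tfrac43\epsilon+\left(25+\tfrac{26}3\epsilon\right)\alpha+\left(\tfrac{701}6+\tfrac{53}3\epsilon\right)\alpha^2-\left(\tfrac{14731}{72}+550\zeta_3\right)\alpha^3\ .
\end{equation}
Equation \eqref{closed} yields
\begin{equation}
\afree-a_*=\frac{N_c^2\,\epsilon^2}{3600\pi^2}\left[1-\frac{98}{625}\,\epsilon+\frac{53\cdot4231}{3^3\cdot25^4}\,\epsilon^2+\ord(\epsilon^3)\right].
\end{equation}
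This agrees with the result of~\cite{PZ}, which rests on the three--loop gluonic correlator. That correlator was not used here.

\subsection{With Yukawa interactions: Ultraviolet fixed point}

For $\epsilon>0$ the theory has the ultraviolet fixed point of~\cite{AGMS,LS}, with $B=\frac{1207}{104}-66\zeta_3$. To the required order, the nullcline with $\alpha_u>0$ is
\begin{align}
\alpha_u={}&\frac{\sqrt{23+4\epsilon}-1}4\,\alpha_y+\frac{127\sqrt{23}-941}{48\sqrt{23}}\,\alpha_y^2\ ,\\
\alpha_y={}&\frac{6\alpha}{13+2\epsilon}+\left(\frac{414\sqrt{23}-82}{2197}-\frac{24394+3240\sqrt{23}}{85683}\,\epsilon\right)\alpha^2\nonumber\\
&+\left(\frac{19501828-3815793\sqrt{23}}{2227758}-\frac{528}{169}\zeta_3\right)\alpha^3\ .
\end{align}
Substituting into the four--loop gauge $\beta$ function, we find
\begin{align}
f_\eff={}&\frac43\epsilon-\frac{2(57-46\epsilon-8\epsilon^2)}{3(13+2\epsilon)}\,\alpha+\left(\frac{1568299-300564\sqrt{23}}{26364}+\frac{3892055-318384\sqrt{23}}{171366}\,\epsilon\right)\alpha^2\nonumber\\
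&+\left(\frac{1156936176\sqrt{23}-5054869643}{13366548}+\frac{836}{13}\zeta_3\right)\alpha^3\ .
\end{align}
The change of $a$ along the flow to the free theory is therefore
\begin{align}
a_*-\afree&=\frac{52}{171}\,\chi\,\epsilon^2\left[1+\frac{65201-11132\sqrt{23}}{9386}\,\epsilon+\frac{1553758001315-314160396264\sqrt{23}}{9514475568}\,\epsilon^2+\ldots\right]\nonumber\\
&\simeq0.3041\,\chi\,\epsilon^2\left[1+1.259\,\epsilon+4.950\,\epsilon^2+\ldots\right].
\end{align}
The last displayed term is new. As in the Banks--Zaks case, $\zeta_3$ cancels between $r_3$ and $B$. The Yukawa part of $B$ contributes $6.01$ to the coefficient $4.950$, which would be negative without it.

\section{Conclusions}
\label{conclusions}

Partially quenched spectators connect a weakly coupled gauge--Yukawa fixed point to the free theory through a line of fixed points. Along this line the variation of $\tilde a$ is a photon $\beta$ function. This determines $a$ to all orders with no curved--space input beyond one loop, and for a simple group it applies through perturbative mergers as well. We evaluated $a$ at NNLO for general matter content and applied the result to the Litim--Sannino fixed point. The derivation is perturbative and assumes CP conservation and the stated nondegeneracy conditions. The next order will follow from \eqref{master} once the five--loop gauge and four--loop Yukawa $\beta$ functions are available.

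\appendix
\section{Diagrammatic input and checks}
\label{appendix}

\subsection{The coefficients $\sigma_n$}

For a second gauge coupling $\alpha'$, the three--loop $\beta$ function~\cite{PGJ} contains
\begin{equation}
d'f'\supset-d\,\alpha^2S_F\,\partial_{\alpha'}\left(\tfrac{88}9X_1+\tfrac{100}9X_2\right),
\end{equation}
which gives $\sigma_1$ and $\sigma_2$. The two--loop Yukawa $\beta$ function~\cite{LWX} contains $\alpha^2S_F\left[\frac{10}3\{C,y^a\}-2C^{ab}y^b\right]$. Contracting it with the leading metric $\frac23\mathrm{Re}\tr\dd y^{a\dagger}\dd y^a$~\cite{JO} gives $d\,\alpha^2S_F\left(\frac{80}9\dd X_3-\frac43\dd X_4\right)$, and hence $\sigma_3$ and $\sigma_4$.

\subsection{The coefficients $q_n$}

The graphs for $q_n$ are two--loop photon self--energies whose internal gauge line carries a two--loop vacuum polarization. In $D=4-2\eta$ this multiplies the transverse propagator by $-\alpha\Pi$, with
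\begin{equation}
\Pi=\left(\frac{\mu^2}{k^2}\right)^{2\eta}\sum_nX_n'\left(\frac{\rho_n}{4\eta}+P_n+\ord(\eta)\right).
\end{equation}
The renormalized graph is linear in the insertion, so the pole contributes $c\rho_n$ to $q_n$, with $c$ independent of $n$. For the remainder, the subdivergences cancel by the Ward identity and only a simple overall pole is left. Its residue is inversely proportional to the total number of loops, and this factor cancels in the $\beta$ function. A finite insertion therefore acts as a finite renormalization of $\alpha$, and
\begin{equation}
q_n=-P_n+c\,\rho_n\ .\label{lemma}
\end{equation}

We compute $P_n$ from the trace of the polarization tensor at $k^2=\mu^2$. The one--loop bubble, the sunset and the kite integrals are
\begin{equation}
I=\frac1\eta+2+4\eta\ ,\qquad H=-\frac1{4\eta}-\frac{13}8-\frac{115}{16}\eta\ ,\qquad J=6\zeta_3\ ,
\end{equation}
up to $\zeta_2$ terms that cancel below. The two--loop integral with a nested bubble is $rH$, where $r=3-2/\eta$. At one loop, $(3-2\eta)\Pi=[4(1-\eta)S_F+S_S]\,I$. The value $P_1=\frac{55}3-16\zeta_3$ is the standard two--loop QED result. Three models, with unit charges and couplings, give the others.

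For scalar QED ($X_2=1$), the self--energy, vertex, one--seagull and two--seagull graphs in Feynman gauge give, in that order,
\begin{align}
-(3-2\eta)\Pi&=4(2-r)H+\left[(2-10r)H+4I^2+2J\right]+(6r-18)H+(16-8\eta)H\nonumber\\
&=-6/\eta-39+12\zeta_3\ .
\end{align}
For a charged Dirac fermion and a neutral real scalar ($X_3=\frac12$), the self--energy and vertex graphs give
\begin{equation}
(3-2\eta)\Pi=\frac{8(1-\eta)^2}\eta H+\left[2(1-2\eta)I^2-8(1-\eta)H\right]=-\frac3\eta-\frac{29}2\ .
\end{equation}
For a charged scalar coupled to one charged and one neutral Dirac fermion ($X_3=\frac12$, $X_4=2$), the fermion self--energy, scalar self--energy and mixed graphs give
\begin{equation}
(3-2\eta)\Pi=\frac{8(1-\eta)^2}\eta H+4(2-r)H+\left[4I^2-8H\right]=-\frac3\eta-\frac{47}2\ .
\end{equation}
These yield the $P_n$ of Table~\ref{tab}.

The four--loop $\beta$ function with several fermion representations~\cite{Zoller} contains $b_3\supset(\frac{184}3-64\zeta_3)\langle C\rangle_F^2$. This coefficient is $-4q_1$, so \eqref{lemma} gives $c=\frac38$ and the remaining $q_n$ follow.

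As a check, consider the lepton Yukawa coupling in the Standard Model with $n_g$ generations. Per unit squared coupling, $(X_3,X_4)$ is $(\frac18,\frac12)$ for $SU(2)$ and $(\frac58,\frac12)$ for hypercharge. Our $q_3$ and $q_4$ then predict the coefficients $-\frac{21}8n_g$ and $-\frac{253}{72}n_g$ for the corresponding terms of the four--loop strong $\beta$ function. Both agree with Eq.~(30) of~\cite{BKV}.

\subsection{The quadratic form $U_0$}

At $C_A=0$, the only terms of \eqref{r4} quadratic in $S_F$ and $S_S$ come from the chain of two bubbles in $p_2$. At $b_0=0$ the total bubble is finite and equals $\frac{20}9S_F+\frac89S_S=\frac13S_S$. By the argument leading to \eqref{lemma}, $p_2\supset S_S^2/9$. Hence $U_0\supset S_S^2/3$.

The other two coefficients follow from the four--loop gauge $\beta$ functions of the Standard Model~\cite{SM,BKV}, with only the $SU(2)$ and $SU(3)$ couplings switched on. For $SU(3)$, with $SU(2)$ as the spectator, Eqs.~(30) and (31) of~\cite{BKV} give
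\begin{align}
4p_2&=\tfrac{10487}{27}+\tfrac{1760}9\zeta_3-n_g\left(\tfrac{2828}{27}+\tfrac{3520}{27}\zeta_3\right)-\tfrac{1232}{243}n_g^2\ ,\nonumber\\
\tfrac32h_2&=\tfrac{713}{36}+\tfrac{265}3\zeta_3-n_g\left(\tfrac{3341}{54}-\tfrac{604}9\zeta_3\right).
\end{align}
With the roles reversed they give
\begin{align}
\tfrac32p_2&=\tfrac{283073}{5184}+\tfrac{385}{12}\zeta_3-n_g\left(\tfrac{7733}{324}+\tfrac{110}3\zeta_3\right)-\tfrac{154}{81}n_g^2\ ,\nonumber\\
-4h_2&=\tfrac{6113}{216}-\tfrac{1180}9\zeta_3+n_g\left(\tfrac{2782}{27}-\tfrac{976}9\zeta_3\right).
\end{align}
By (b) we may continue $n_g$ to the value at which $b_0=0$. Equation \eqref{r4} then gives
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccc|c}
&n_g&A&h_1&b_1&p_2&h_2&B\\\hline
SU(3)&\frac{33}4&-4&\frac{14}3&-107&-\frac{7387}{36}-220\zeta_3&-\frac{3925}{12}+428\zeta_3&-\frac{4073}3-660\zeta_3\\
SU(2)&\frac{43}8&-3&\frac{13}4&-\frac{357}8&-\frac{8231}{96}-110\zeta_3&-\frac{4657}{32}+\frac{357}2\zeta_3&-\frac{4445}8-330\zeta_3
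\end{array}
\]
In these two cases $(C_A,S_S,X_1/\alpha,X_2/\alpha)$ equals $(3,0,11,0)$ and $(2,\frac12,\frac{129}{32},\frac38)$. After subtracting the $X_n$ terms, the first row fixes the coefficient of $C_A^2$ in \eqref{B} and the second that of $C_AS_S$.

\subsection{A test in $\mathcal N=4$ Yang--Mills theory}

On the fixed line of the $\mathcal N=4$ theory, $M$ reduces to the Zamolodchikov metric, which is not renormalized~\cite{OsbornN4}. This gives a test that involves all seven coefficients of \eqref{B}.

Set $C_A=1$, and let $Y$ be the squared Yukawa coupling, equal to $\alpha$ at leading order. Then $S_F=2$, $S_S=3$ and $X_n=(2\alpha,3\alpha,6Y,12Y)$, so that $A=-\frac{10}3$ and $B=\frac{47}{12}$. The general $\beta$ functions~\cite{PGJ,LWX} give
\begin{equation}
f\supset-48Y-804\,\alpha Y+600\,Y^2\ ,\qquad\beta_Y/Y\supset12(Y-\alpha)+96\,\alpha Y-\tfrac{11}2\alpha^2\ ,
\end{equation}
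and $M_{YY}=4d/Y$ at leading order. Equality of the mixed derivatives of $\Phi$ in $\alpha$ and $Y$ fixes the three--loop part of $(M_{\alpha Y}+M_{YY})/d$ at $Y=\alpha$ to be
\begin{equation}
-\tfrac1{12}\left[-804+1200-48A-4(96-11)\right]=-18\ .
\end{equation}
The quartic metric $\frac1{72}\dd\lambda_{abcd}\,\dd\lambda_{abcd}$ adds $\frac{15}4$ at the same order.

In terms of the dimensional reduction coupling $\xi$, one has $\alpha=\xi(1-\frac13\xi+\frac{16}9\xi^2)$ and $Y=\xi+\ord(\xi^3)$~\cite{DRED}. The squared norm of $\partial/\partial\ln\xi$ is then
\begin{equation}
d\left[1+\left(A-\tfrac23+4\right)\xi+\left(B-A+7-18+\tfrac{15}4\right)\xi^2+\ldots\right].
\end{equation}
Both corrections vanish, as they must.

\end{document}
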